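\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cwe}{cwe}
\DeclareMathOperator{\fwe}{fwe}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gen}{gen}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\begin{center}
{\LARGE\bf Kneser-Hecke-operators for codes over arbitrary finite rings.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
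\end{center}

\begin{abstract}
For self-dual codes over a finite field, Nebe showed that the analogues of the spaces of Siegel cusp forms are the eigenspaces of the Kneser-Hecke-operator. This paper describes the cusp forms by Kneser-Hecke-operators for every Type of self-dual codes over every finite ring. The family of codes is covered by cells, which come from semisimple subquotients of the ambient module, and a cusp form is the same as a coherent system of cusp forms on the cells. Over a local ring the latter are the eigenvectors for an explicit eigenvalue, and a single neighbor operator suffices if and only if the whole family is one cell. Over a chain ring one also obtains a commutative algebra of Hecke operators on the weight enumerators of each genus.
\end{abstract}

\section{Introduction}

This paper extends the main theorem of \cite{Nebe} from finite fields to arbitrary finite rings. It covers all Types of self-dual codes in the sense of \cite{NRS}, with no condition on the characteristic, the length or the module structure of the codes.

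Nebe's work is modelled on the lattice construction in \cite{NV}. It concerns the space $\cV$ spanned by the equivalence classes of codes of a given Type and length. The kernels $\cV_m$ of the genus-$m$ complete weight enumerators filter $\cV$, and the orthogonal complement $\cY_m$ of $\cV_m$ in $\cV_{m-1}$ plays the role of the cusp forms of genus $m$. Let $T$ send a code to the sum of its neighbors. Over a field, and under a counting hypothesis (Condition $\star$) which she checks for six Types, Nebe proves that $\cY_m$ is an eigenspace of $T$ and finds the eigenvalue. She also suggests that the higher neighbor operators $T_k$ are polynomials in $T$. For these Types this follows from the theory of dual polar graphs (see \cite{Stanton}, \cite[Section 9.4]{BCN}). Over a ring, self-dual codes of the same length need not be isomorphic as modules and need not have the same number of neighbors, so neither approach applies. Feaver, Haensch, Liu and Nebe \cite{FHLN} took up the problem for chain rings and studied a neighbor operator and its eigenspaces over $\Z/p^2\Z$. I know of no earlier result of this kind for a general Type.

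The results are as follows. A \emph{cell} is the set of codes containing an isotropic submodule $E$ for which $E^\perp/E$ is semisimple.

\smallskip\noindent
(1) The main result, Theorem \ref{tmain}, holds over every finite ring. It gives explicit self-adjoint operators $H_m$, weighted sums over neighbors at a distance bounded independently of the length, with
$$\cV_m=H_m(\cV),\qquad \cY_m=H_{m-1}(\cV)\cap\ker H_m .$$
This determines all linear relations among the weight enumerators of genus $m$. The theorem also identifies $\cY_m$ with the coherent systems of cusp forms on the cells. Over a local ring the cusp forms of genus $m$ on a cell are exactly the eigenvectors of its neighbor operator for an explicit eigenvalue. Over a field the whole family is a cell, and one obtains Nebe's theorem without Condition $\star$.

\smallskip\noindent
(2) Over a local ring the zeros of $\det\sum_k z^kT_k$ lie in a set that is known a priori, and their multiplicities determine $\dim\cY_m$ (Theorem \ref{tdet}).

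\smallskip\noindent
(3) The cells cannot be avoided. For a faithful alphabet over a local ring and large length, the $\cY_m$ are eigenspaces of $T$ itself only if the ring is a field. The same holds for the statement that the $T_k$ are polynomials in $T$ (Theorem \ref{tsharp}).

\smallskip\noindent
(4) Over every finite chain ring there are nevertheless commuting self-adjoint Hecke operators on the weight enumerators of each genus. Over a field they include the $T_k$ (Theorem \ref{tchain}).

\smallskip
Several ideas come from other subjects. Cells and the projections onto them correspond to the gated dual polar subgraphs of \cite{CCHO}. Proposition \ref{inv} rests on the M\"obius inversion familiar from the rationality of Hecke series \cite{Tam}, and is an analogue of the formula in \cite{BLP} for the inverse of the exponential distance matrix of a tree. Lemma \ref{linear} uses the classical factorization of a meet matrix (see \cite{Wilf}, \cite{Knop}). Theorem \ref{tchain} was suggested by the commuting operators on partitions in a box in \cite{DEZ}, although the proof is different.

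\section{The general setup.}

Let $R$ be a finite ring with $1$, $V$ a finite left $R$-module and $M:=V^N$. A Type provides a non-degenerate biadditive form and a set of quadratic maps on $V$, with values in $\Q/\Z$. Summation over the coordinates yields a non-degenerate form $b$ and a set of maps $\varphi$ on $M$. The only properties needed are
\begin{equation}\label{ax}
\begin{gathered}
b(\lambda x,y)=b(x,\lambda^Jy),\qquad b(y,x)=b(x,\epsilon y),\\
\varphi(x+y)=\varphi(x)+\varphi(y)+b(x,\lambda_\varphi y)
\end{gathered}
\end{equation}
for $x,y\in M$ and $\lambda\in R$, where $J$ is an anti-automorphism of $R$, $\epsilon$ is a unit and $\lambda_\varphi\in R$. A submodule is \emph{isotropic} if $b$ and all $\varphi$ vanish on it. A \emph{code} is an isotropic submodule $C$ with $C=C^\perp$. The family $\cF$ of all codes is assumed to be non-empty.

For a finite module $X$ let $\ell(X)$ be its composition length and $\rad X$ its radical. Put $X^*:=\Hom(X,\Q/\Z)$ with $(\lambda\chi)(x):=\chi(\lambda^Jx)$. Then $|X^*|=|X|$, and the submodule lattices of $X$ and $X^*$ are dual to each other. By \eqref{ax}, the map $E\mapsto E^\perp$ is an inclusion reversing involution on the submodules of $M$, and $E^\perp/F^\perp\cong(F/E)^*$ for $E\le F$. So all codes have the same order and the same composition length. A sum of mutually orthogonal isotropic submodules is isotropic.

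If $E$ is isotropic, then $b$ and the $\varphi$ descend to $E^\perp/E$, and
$$\cF_E:=\{C\in\cF : E\le C\}$$
is the family of codes of $E^\perp/E$. Arguments that do not mention coordinates use only \eqref{ax}, and so apply to $\cF_E$ as well.

\begin{remark}\label{hyp}
Let $X,Y$ be isotropic and paired perfectly by $b$. Then $Y\cong X^*$, and \eqref{ax} expresses $b$ and all $\varphi$ on $X\oplus Y$ through the evaluation pairing. So if $X',Y'$ is a second such pair, every isomorphism $X\to X'$ extends to an isometry $X\oplus Y\to X'\oplus Y'$ that maps $Y$ to $Y'$. Here an isometry is an $R$-isomorphism preserving $b$ and all $\varphi$. For codes $C,D$ and $A=C\cap D$, the decomposition $A^\perp/A=C/A\oplus D/A$ is of this kind.
\end{remark}

\subsection{The filtration.}

For $\sigma\subseteq\cF$ let $\C[\sigma]\le\C[\cF]$ be the space with orthonormal basis $\sigma$. Its elements are also viewed as functions on $\sigma$. Operators on $\C[\sigma]$ are identified with their matrices and extended by zero to $\C[\cF]$.

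Let $\fwe_m:\C[\cF]\to\C[M^m]$ send a code $C$ to the formal sum of the elements of $C^m$. Put $\cV_{-1}(\sigma):=\C[\sigma]$ and
$$\cV_m(\sigma):=\C[\sigma]\cap\ker(\fwe_m)\qquad(m\ge0).$$
Looking at tuples with last entry $0$ one sees that $\cV_m(\sigma)\le\cV_{m-1}(\sigma)$. Let $\cW_m(\sigma)$ be the orthogonal complement of $\cV_m(\sigma)$ in $\C[\sigma]$. The space of \emph{cusp forms of genus $m$ on $\sigma$} is
$$\cY_m(\sigma):=\cW_m(\sigma)\cap\cV_{m-1}(\sigma),$$
so that $\cW_m(\sigma)=\cW_{m-1}(\sigma)\perp\cY_m(\sigma)$. If $\tau\subseteq\sigma$, then $\cV_m(\tau)\le\cV_m(\sigma)$, hence restriction maps $\cW_m(\sigma)$ into $\cW_m(\tau)$.

The space $\cV$ of \cite{Nebe} has the permutation equivalence classes $[C]$ as an orthogonal basis, with $([C],[C])=|\Aut(C)|$. The map $[C]\mapsto (N!)^{-1/2}\sum_{\pi\in S_N}\pi(C)$ identifies it isometrically with the $S_N$-invariants in $\C[\cF]$. The complete weight enumerator $\cwe_m$ arises from $\fwe_m$ on replacing each element of $M^m=(V^m)^N$ by the monomial that records its $S_N$-orbit. So the two maps have the same kernel on $\cV$. Therefore
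$$\cV_m:=\ker(\cwe_m),\qquad \cW_m:=\cV_m^\perp,\qquad \cY_m:=\cW_m\cap\cV_{m-1},$$
taken in $\cV=\cV_{-1}$, are the $S_N$-invariants in $\cV_m(\cF)$, $\cW_m(\cF)$ and $\cY_m(\cF)$.

\subsection{Kneser-Hecke-operators.}

\begin{defn}
The \emph{distance} of two codes is $d(C,D):=\ell(C/(C\cap D))$. Codes at distance $1$ are \emph{neighbors}. Put
$$T_k(C):=\sum_{d(C,D)=k}D,\qquad T:=T_1,\qquad T(z):=\sum_{k\ge0}z^kT_k .$$
\end{defn}

These operators commute with $S_N$. Over a field, the $T_k$ restrict to the operators of \cite{Nebe} on $\cV$.

It is convenient to treat $T(z)$ together with the Gram matrix $(|C\cap D|^m)$ of the vectors $\fwe_m(C)$. Let $w$ be one of the two functions
$$w(C,D)=z^{d(C,D)},\qquad w(C,D)=[C:C\cap D]^{-s}\qquad(z,s\in\C),$$
and let $G:=(w(C,D))$, a symmetric matrix. Write $G_\sigma$, $T_\sigma$, $T_\sigma(z)$ for the principal submatrices indexed by $\sigma\subseteq\cF$. The first choice gives $G=T(z)$. The second choice with $s=m\ge 0$ gives $\ker G_\sigma=\cV_m(\sigma)$, the kernel being taken in $\C[\sigma]$.

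\begin{lemma}\label{gate}
Let $E$ be isotropic, $D\in\cF$ and $D_E:=(D\cap E^\perp)+E$. Then $D_E\in\cF_E$, and for all $C\in\cF_E$
$$C\cap D_E=(C\cap D)+E,\qquad w(D,C)=w(D,D_E)\,w(D_E,C).$$
In particular $d(D,C)=d(D,D_E)+d(D_E,C)$. If $E+F$ is isotropic, then $(D_E)_F=D_{E+F}$.
\end{lemma}

\begin{proof}
The module $D_E$ is isotropic, and $D_E^\perp=(D+E)\cap E^\perp=D_E$ by the modular law. The same law gives the formula for $C\cap D_E$, since $E\le C\le E^\perp$. In the chain
$$D\cap C\ \le\ D\cap E^\perp=D\cap D_E\ \le\ D$$
the lower quotient is isomorphic to $(D_E+C)/C\cong D_E/(D_E\cap C)$. This gives the formula for $w$. Finally, the code $(D_E)_F$ contains $E$, $F$ and $D\cap E^\perp\cap F^\perp$, and hence the code $D_{E+F}$.
\end{proof}

Define $P_E:\C[\cF]\to\C[\cF_E]$ by $P_E(D):=w(D,D_E)\,D_E$. By Lemma \ref{gate}, $P_FP_E=P_{E+F}$ if $E+F$ is isotropic. For $\sigma=\cF_E$, $v\in\C[\cF]$ and $u\in\C[\sigma]$ the lemma also gives
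\begin{equation}\label{GP}
(Gv)|_\sigma=G_\sigma P_Ev,\qquad Gu=P_E^{\,t}\,G_\sigma u ,
\end{equation}
where $P_E^{\,t}$ is the transpose.

\subsection{Cells.}

\begin{defn}
A \emph{cell} is a set $\sigma=\cF_E$, where $E$ is isotropic and $E^\perp/E$ is semisimple. Its \emph{core} is $E_\sigma:=\bigcap_{C\in\sigma}C$, and its \emph{rank} is $\ell(C/E_\sigma)$ for $C\in\sigma$. Two codes $C,D\in\sigma$ are \emph{opposite} in $\sigma$ if $C\cap D=E_\sigma$.
\end{defn}

Note that $\sigma=\cF_{E_\sigma}$ and that $E_\sigma^\perp/E_\sigma$ is again semisimple. Distances in $\sigma$ are at most the rank, with equality exactly for opposite codes. The cells of rank $0$ are the one-element sets.

\begin{lemma}\label{cells}
Let $B,C\in\cF$.
\begin{itemize}
\item[(a)] If $B\cap C\le E\le C$ and $C/E$ is semisimple, then $\cF_E$ is a cell with core $E$, in which $C$ is opposite to $B_E$.
\item[(b)] Every cell $\sigma\ni C$ contains a code opposite to $C$. The cores of the cells $\tau$ with $C\in\tau\subseteq\sigma$ are exactly the submodules between $E_\sigma$ and $C$.
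\item[(c)] Among the cells that contain $C$ and lie in the ball of radius $d(B,C)$ about $B$, there is one, $\sigma_B(C)$, that contains all others. Its core is $(B\cap C)+\rad C$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Lemma \ref{gate} gives $C\cap B_E=E$. So $E^\perp/E\cong C/E\oplus(C/E)^*$ is semisimple.

(b) Put $E:=E_\sigma$ and choose $D\in\sigma$ with $A:=C\cap D$ minimal. Suppose $A\ne E$. Since $E^\perp$ is the sum of the codes in $\sigma$, the module $E^\perp/E$ is a sum of simple isotropic submodules. One of them, say $U/E$, satisfies $U\not\le A^\perp=C+D$. Then $U^\perp$ is maximal in $E^\perp$ and does not contain $A$, so $D=A+(D\cap U^\perp)$. Hence $C+D_U=C+D+U$ is larger than $C+D$. So $D_U\in\sigma$ meets $C$ in a proper submodule of $A$, a contradiction. The second assertion now follows from (a), with $B$ opposite to $C$.

(c) Let $E:=(B\cap C)+\rad C$. By (a) and Lemma \ref{gate}, $\cF_E$ is a cell in which $C$ has maximal distance from $B$. Let $\tau$ be any cell with this property and $F$ its core. By Lemma \ref{gate} and (b), $C$ is opposite to $B_F$ in $\tau$. This means $B\cap C\le F$. As $C/F$ is semisimple, $E\le F$.
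\end{proof}

Let $\mu$ be the M\"obius function of the submodule lattice of $M$. Recall that $\mu(E,C)=0$ unless $E$ is an intersection of maximal submodules of $C$, that is, unless $C/E$ is semisimple. For a cell $\sigma$ write $P_\sigma:=P_{E_\sigma}$ and define a matrix on $\sigma$ by
$$O_\sigma(C,D):=\begin{cases}\mu(E_\sigma,C)\,w(C,D)&\text{if $C,D$ are opposite in $\sigma$,}\\0&\text{otherwise.}\end{cases}$$
It is symmetric, because $D/E_\sigma\cong(C/E_\sigma)^*$ for opposite codes.

\begin{prop}\label{inv}
With all sums taken over the cells of $\cF$, the following hold.
\begin{itemize}
\item[(a)] $\sum_\sigma O_\sigma P_\sigma=\id$. If all $G_\sigma$ are invertible, then $G^{-1}=\sum_\sigma O_\sigma G_\sigma^{-1}$.
\item[(b)] $O_\sigma$ commutes with $G_\sigma$.
\item[(c)] $\ker G=\sum_\sigma\ker G_\sigma$. In particular $\cV_m(\cF)=\sum_\sigma\cV_m(\sigma)$.
\end{itemize}
\end{prop}

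\begin{proof}
(a) A cell with core $E$ contributes to the entry $(C,D)$ only if it contains $C$ and $C\cap D_E=E$, that is, if $C\cap D\le E\le C$. The contribution is then
$$\mu(E,C)\,w(C,D_E)\,w(D,D_E)=\mu(E,C)\,w(C,D).$$
By Lemma \ref{cells}(a) every such $E$ with $\mu(E,C)\neq0$ is a core. So the entry is
\begin{equation}\label{moeb}
w(C,D)\sum_{C\cap D\le E\le C}\mu(E,C)=\delta_{C,D}.
\end{equation}
The second formula follows from \eqref{GP}.

(b) If $z$ is small, or $s$ has large real part, then all $G_\tau$ are close to the identity and so invertible. Applying (a) to the family $\sigma$ gives
$$O_\sigma G_\sigma^{-1}=G_\sigma^{-1}-\sum_{\tau\subsetneq\sigma}O_\tau G_\tau^{-1},$$
which is symmetric by induction. So the symmetric matrices $O_\sigma$ and $G_\sigma$ commute. By analyticity they commute for all values of $z$ or $s$.

(c) By \eqref{GP}, $\ker G_\sigma\le\ker G$, and $P_\sigma$ maps $\ker G$ into $\ker G_\sigma$. By (b), $O_\sigma$ preserves $\ker G_\sigma$. So $v=\sum_\sigma O_\sigma P_\sigma v$ is the required decomposition of $v\in\ker G$.
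\end{proof}

\subsection{The eigenvalues on a cell.}

Let $S$ be a simple module, $q:=|\End_R(S)|$ and $|S|=q^n$. The submodules of $S^r$ correspond to the subspaces of $\F_q^r$. Put $\beta_k:=(q^k-1)/(q-1)$.

A cell $\sigma$ is an \emph{$S$-cell} if every composition factor of $E_\sigma^\perp/E_\sigma$ is isomorphic to $S$ or $S^*$. It is called \emph{polar} if $S\cong S^*$ and \emph{linear} otherwise. By Lemma \ref{cells}(b) and Remark \ref{hyp}, all $S$-cells of rank one have the same number $a+1\ge2$ of elements. (If there are none, put $a:=1$.) The numbers $q,n,a$ depend on $S$.

The next lemma is the known spectrum of a dual polar graph. A short proof is included, so that no classification of the geometries is needed.

\begin{lemma}\label{polar}
Let $\sigma$ be a polar $S$-cell of rank $r$. The eigenvalues of $T_\sigma$ are
$$\nu_j:=a\beta_{r-j}-\beta_j\qquad(0\le j\le r).$$
The coefficient of $z^k$ in $T_\sigma(z)$ is a polynomial of degree $k$ in $T_\sigma$, and $T_\sigma(z)$ acts on the $\nu_j$-eigenspace as
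$$g_j(z):=\prod_{i=0}^{j-1}(1-q^iz)\prod_{i=0}^{r-j-1}(1+aq^iz).$$
The space $\cV_m(\sigma)$ is the sum of the $\nu_j$-eigenspaces with $j>mn$.
\end{lemma}

\begin{proof}
Let $C,D\in\sigma$ have distance $d$. By Lemma \ref{cells}(b), the neighbors of $C$ in $\sigma$ are distributed over the $\beta_r$ cells $\cF_F$ of rank one, where $F/E_\sigma$ is maximal in $C/E_\sigma$. Apply Lemma \ref{gate} to $F$. If $C\cap D\not\le F$, then $D_F=C$, and the $a$ neighbors of $C$ in $\cF_F$ have distance $d+1$ from $D$. For the other $\beta_d$ choices of $F$, the neighbor $D_F$ has distance $d-1$ from $D$ and the remaining $a-1$ have distance $d$. So the entry $(C,D)$ of $T_\sigma\cdot T_\sigma(z)$ is
$$a\beta_rz^{d+1}+\beta_dz^{d-1}(1-z)(1+az).$$
Equivalently, $g(z)=T_\sigma(z)$ and $x=T_\sigma$ satisfy
\begin{equation}\label{qdiff}
(1-z)(1+az)\,g(qz)=\bigl(1+((q-1)x+a-1)z-aq^rz^2\bigr)\,g(z).
\end{equation}
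Comparing coefficients shows that \eqref{qdiff} has a unique power series solution with constant term $1$. It has the form $\sum_kf_k(x)z^k$ with polynomials $f_k$ of degree $k$.

The matrices $f_0(T_\sigma),\dots,f_r(T_\sigma)$ are non-zero and have disjoint supports, and $f_{r+1}(T_\sigma)=0$. So $f_{r+1}$ is a scalar multiple of the minimal polynomial of $T_\sigma$. The polynomial $g_j$ has degree $r$ and solves \eqref{qdiff} for $x=\nu_j$, where the factor on the right is $(1-q^jz)(1+aq^{r-j}z)$. Hence $\nu_0>\dots>\nu_r$ are the roots of $f_{r+1}$, and $T_\sigma(z)$ acts as stated. Finally $\cV_m(\sigma)=\ker T_\sigma(q^{-mn})$, and $g_j(q^{-mn})=0$ exactly for $j>mn$.
\end{proof}

\begin{lemma}\label{linear}
Let $\sigma$ be a linear $S$-cell of rank $r$ and put $t:=2mn$. The codes $C_A\in\sigma$ are indexed by the subspaces $A\le\F_q^r$. If $r=t+1$, then $\cV_m(\sigma)$ is spanned by
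$$e_\sigma:=\sum_{k=0}^r(-1)^kq^{-k(r-k)/2}\sum_{\dim A=k}C_A .$$
In general $\cV_m(\sigma)$ is spanned by the $e_\tau$ for the cells $\tau\subseteq\sigma$ of rank $t+1$.
\end{lemma}

\begin{proof}
Write $E_\sigma^\perp/E_\sigma=X\oplus Y$ with the isotypic components $X\cong S^r$ and $Y\cong X^*$. The form $b$ vanishes on each of them, since $S\not\cong S^*$. Each is the sum of its intersections with the codes, hence isotropic. So the codes are the $C_A:=A\oplus(A^\perp\cap Y)$ for $A\le X$, and
$$d(C_A,C_B)=\dim A+\dim B-2\dim(A\cap B).$$
Let $\gamma(U):=\prod_{0\le i<\dim U}(q^t-q^i)$ be the number of $t$-tuples spanning $U\le\F_q^r$. Then $q^{t\dim(A\cap B)}=\sum_{U\le A\cap B}\gamma(U)$. So for $s=m$
$$G_\sigma(C_A,C_B)=\sum_UZ(U,A)\,\gamma(U)\,Z(U,B),$$
where $Z(U,A):=q^{-t\dim A/2}$ for $U\le A$ and $Z(U,A):=0$ otherwise. The matrix $Z$ is triangular and invertible. Hence $\dim\cV_m(\sigma)$ is the number of $U$ with $\dim U>t$.

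If $r=t+1$, the kernel is spanned by $\sum_A\mu(A,X)q^{t\dim A/2}C_A$. This is a multiple of $e_\sigma$, because $\mu(A,X)=(-1)^{r-k}q^{\binom{r-k}2}$ for $\dim A=k$. In general, choose for every $U$ with $\dim U>t$ a subspace $U'\le U$ of codimension $t+1$. The $C_A$ with $U'\le A\le U$ form a cell $\tau$ of rank $t+1$. The vectors $e_\tau$ so obtained have distinct leading terms $C_U$. So they are linearly independent and form a basis of $\cV_m(\sigma)$.
\end{proof}

\subsection{The main theorem.}

\begin{defn}
An $S$-cell $\tau$ is \emph{critical for genus $m$} if it is polar of rank $mn+1$ or linear of rank $2mn+1$. In these two cases put, for $C,D\in\tau$,
$$\Pi_\tau(C,D):=(-a)^{-d(C,D)}\qquad\text{and}\qquad \Pi_\tau(C,D):=e_\tau(C)e_\tau(D)$$
respectively. The \emph{Kneser-Hecke-operator of genus $m$} is
$$H_m:=\sum_\tau\Pi_\tau ,$$
summed over all cells that are critical for genus $m$, for any $S$. Put $H_{-1}:=\id$.
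\end{defn}

The operator $H_m$ commutes with $S_N$ and so acts on $\cV$. If $R$ is local, there is only one simple module. Then $q$ is the order of the residue field, $n=1$, all cells are polar, and
$$H_m([C])=\sum_{D\in\cF}(-a)^{-d(C,D)}\,h_m(C,D)\,[D],$$
where $h_m(C,D)$ is the number of cells of rank $m+1$ containing $C$ and $D$.

Fix $m$ and let $p_\sigma$ be the orthogonal projection of $\C[\cF]$ onto $\cY_m(\sigma)$. A \emph{coherent system of genus $m$} assigns to every cell $\sigma$ a vector $y_\sigma\in\cY_m(\sigma)$ such that $p_\tau y_\sigma=y_\tau$ whenever $\tau\subseteq\sigma$. This condition is equivalent to $y_\sigma|_\tau-y_\tau\in\cW_{m-1}(\tau)$.

\begin{theorem}\label{tmain}
For every Type over a finite ring, every length and every $m\ge0$ the following hold.
\begin{itemize}
\item[(a)] $H_m$ is self-adjoint and positive semidefinite on $\cV$, with image $\cV_m$ and kernel $\cW_m$. Hence $\cY_m=H_{m-1}(\cV)\cap\ker H_m$.
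\item[(b)] The map $y\mapsto(p_\sigma y)_\sigma$ is an isomorphism from $\cY_m$ onto the space of $S_N$-invariant coherent systems of genus $m$.
\item[(c)] Let $R$ be local and $\sigma$ a cell of rank $r$. For $m\le r$ the space $\cY_m(\sigma)$ is exactly the eigenspace of $T_\sigma$ for the eigenvalue
$$\nu_m=\frac{a(q^{r-m}-1)-(q^m-1)}{q-1},$$
and $\cY_m(\sigma)=0$ for $m>r$.
\end{itemize}
Parts (a) and (b) also hold on $\C[\cF]$, without passing to invariants.
\end{theorem}

If $R$ is a field, then $\cF$ is a cell. So (c) says that $\cY_m$ is the $\nu_m$-eigenspace of $T$ in $\cV$, for every Type.

\begin{proof}
Part (c) follows from Lemma \ref{polar} with $n=1$. All maps in (a) and (b) commute with $S_N$, so it is enough to work on $\C[\cF]$.

\smallskip
(a) If $\tau$ is critical, then $\Pi_\tau$ is a positive multiple of the orthogonal projection onto $\cV_m(\tau)$. For linear $\tau$ this is Lemma \ref{linear}. For polar $\tau$ of rank $r$ it follows from $\Pi_\tau=T_\tau(-1/a)$, since $g_j(-1/a)=0$ for $j<r$ and $g_r(-1/a)>0$. So $H_m$ is positive semidefinite with image
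$$\mathcal U:=\sum_{\tau\text{ critical}}\cV_m(\tau)\ \le\ \cV_m(\cF).$$
By Proposition \ref{inv}(c) it remains to show that $\cV_m(\sigma)\le\mathcal U$ for every cell $\sigma$.

Group the isotypic components of $E_\sigma^\perp/E_\sigma$ according to the sets $\{S,S^*\}$. This is an orthogonal decomposition, and every code is the direct sum of its intersections with the parts. So $\sigma$ is a direct product and $G_\sigma$ is the corresponding tensor product. Its kernel is therefore the sum of the kernels belonging to the subsets of $\sigma$ on which all components but one are fixed. Each of these subsets is an $S$-cell for some $S$. So we may assume that $\sigma$ is linear or polar. The linear case is Lemma \ref{linear}.

Let $\sigma$ be polar of rank $r$ and put $k:=mn+1$. If $r<k$, then $\cV_m(\sigma)=0$. Otherwise let $H$ be the sum of the $\Pi_\tau$ over the cells $\tau\subseteq\sigma$ of rank $k$. By Lemma \ref{cells}(b), the entry of $H$ at two codes of distance $d$ is $(-a)^{-d}\binom{r-d}{k-d}_q$ for $d\le k$ and $0$ for $d>k$. So by Lemma \ref{polar}, $H$ is a polynomial of degree exactly $k$ in $T_\sigma$. Its image lies in $\cV_m(\sigma)$, hence this polynomial vanishes at $\nu_0,\dots,\nu_{k-1}$. It can have no further roots. So the image of $H$ is all of $\cV_m(\sigma)$, and $\cV_m(\sigma)\le\mathcal U$.

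\smallskip
(b) Taking orthogonal complements in Proposition \ref{inv}(c) gives
\begin{equation}\label{loc}
f\in\cW_j(\cF)\iff f|_\sigma\in\cW_j(\sigma)\text{ for all cells }\sigma .
\end{equation}
This is also true for $j=-1$. If $y\in\cY_m(\cF)$, then $y|_\sigma-p_\sigma y\in\cW_{m-1}(\sigma)$. So the system $(p_\sigma y)$ is coherent, and by \eqref{loc} it vanishes only for $y=0$.

Now let $(y_\sigma)$ be coherent. We construct a function $f$ on $\cF$ with
\begin{equation}\label{glue}
f|_\sigma-y_\sigma\in\cW_{m-1}(\sigma)
\end{equation}
for all cells $\sigma$. Then $f\in\cW_m(\cF)$ by \eqref{loc}, and its component in $\cY_m(\cF)$ is the required preimage. By coherence, \eqref{glue} passes from a cell to all cells contained in it.

Fix a code $B$ and put $f(B):=y_{\{B\}}(B)$. Suppose that $f$ is defined on the ball of radius $k-1$ about $B$ and satisfies \eqref{glue} for all cells in this ball. By Lemma \ref{cells}(c), the cells $\sigma_B(C)$ with $d(B,C)=k$ are maximal in the ball of radius $k$, and every code at distance $k$ lies in exactly one of them. Every cell in the ball of radius $k$ lies in one of them or in the smaller ball. So it is enough to extend $f$ to each $\sigma=\sigma_B(C)$ separately, subject to \eqref{glue} for $\sigma$.

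Let $E:=E_\sigma$. By Lemma \ref{gate}, the codes of $\sigma$ at which $f$ is already defined are those not opposite to $B_E$. They form the union of the cells $\cF_U$, where $U/E$ runs through the simple submodules of $B_E/E$. Define $h\in\C[\sigma]$ to be $f-y_\sigma$ on this union and $0$ elsewhere. By induction and coherence, $h|_{\cF_U}\in\cW_{m-1}(\cF_U)$ for all $U$.

Take $s=m-1$ and let $Q_U$ be the transpose of $P_U$ on $\C[\sigma]$, so that
$$(Q_Uu)(D)=w(D,D_U)\,u(D_U).$$
All $U$ lie in $B_E$, so the $Q_U$ are commuting idempotents. The map $P_U$ sends $\cV_{m-1}(\sigma)$ into $\cV_{m-1}(\cF_U)$; this follows from \eqref{GP} and is trivial for $m=0$. Hence $Q_Uu\in\cW_{m-1}(\sigma)$ whenever $u|_{\cF_U}\in\cW_{m-1}(\cF_U)$. This applies to $u=h$ and to all $u\in\cW_{m-1}(\sigma)$. Therefore
$$\tilde h:=h-\prod_U(\id-Q_U)\,h\ \in\ \cW_{m-1}(\sigma).$$
Moreover $Q_U\tilde h=Q_Uh$, which says that $\tilde h=h$ on $\cF_U$. So $f|_\sigma:=y_\sigma+\tilde h$ is the required extension.
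\end{proof}

\section{Local rings.}

In this section $R$ is local with residue field $\F_q$, and $r$ denotes the largest rank of a cell. Then $H_r=0$, so $\cV_r(\cF)=0$ and $\C[\cF]=\cY_0(\cF)\perp\dots\perp\cY_r(\cF)$.

\subsection{The Hecke polynomial.}

Over a field the dimensions of the $\cY_m$ can be read off from the characteristic polynomial of $T$. Over a local ring the determinant of $T(z)$ takes its place.

\begin{theorem}\label{tdet}
There are integers $c_m\ge0$ such that
$$\det\bigl(T(z)\mid\cV\bigr)=\prod_{m=0}^{r-1}(1-q^mz)^{\dim\cV_m}\,(1+aq^mz)^{c_m}.$$
\end{theorem}

\begin{proof}
By Proposition \ref{inv}(a), $T(z)^{-1}=\sum_\sigma O_\sigma T_\sigma(z)^{-1}$ as a rational function of $z$, and the $O_\sigma$ are polynomial in $z$. The polynomials $g_j$ of Lemma \ref{polar} have simple zeros. So all finite poles of $T(z)^{-1}$ are simple and lie among the numbers $q^{-m}$ and $-q^{-m}/a$ with $0\le m<r$. The same is true on the subspace $\cV$. Hence the invariant factors of $T(z)|_\cV$ over $\C[z]$ are squarefree and have no other zeros. So the order of the determinant at a point $z_0$ is the dimension of the kernel of $T(z_0)$ on $\cV$. For $z_0=q^{-m}$ this kernel is $\cV_m$. Finally $T(0)=\id$.
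\end{proof}

\subsection{When one neighbor operator suffices.}

Let $e>0$ be an integer that annihilates all values of the form and of the quadratic maps on $V$. By \eqref{ax} the square of the exponent of $V$ will do.

\begin{lemma}\label{long}
If $N\ge2e-1$, then every quotient of $V$ is isomorphic to $C/(C\cap D)$ for some $C,D\in\cF$.
\end{lemma}

\begin{proof}
For a set $I$ of $e$ coordinates, let $V_I\cong V$ consist of the vectors that are constant on $I$ and zero elsewhere. It is isotropic, so by Lemma \ref{gate} it lies in a code. Choose $I,I'$ with $|I\cap I'|=1$ and codes $C\ge V_I$, $B\ge V_{I'}$. Since $V_I$ and $V_{I'}$ are paired perfectly, $b$ induces a surjection $C/(C\cap B)\to V_{I'}^*\cong V$. So every quotient of $V$ is isomorphic to some $C/E$ with $C\cap B\le E$. Take $D=B_E$.
\end{proof}

\begin{theorem}\label{tsharp}
The following are equivalent.
\begin{itemize}
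\item[(a)] $\cF$ is a cell.
\item[(b)] $T$ acts as a scalar on every $\cY_m$.
\item[(c)] On $\cV$, every $T_k$ is a polynomial in $T$.
\item[(d)] The non-zero spaces $\cY_m(\cF)$ are the eigenspaces of some matrix $\Theta$ with $\Theta(C,D)=0$ for $d(C,D)>1$.
\end{itemize}
If $N\ge2e-1$, these conditions hold if and only if $V$ is semisimple. For faithful $V$ this means that $R$ is a field.
\end{theorem}

\begin{proof}
By Lemma \ref{polar}, (a) implies the other three conditions.

The space $\cY_0$ consists of the constant functions and is the image of $T(1)$ on $\cV$. So each of (b) and (c) implies that $T$ preserves $\cY_0$, that is, that all codes have the same number of neighbors. Choose $B,C$ at maximal distance. Any two neighbors lie in a cell, so by Lemma \ref{cells}(c) all neighbors of $C$ lie in $\sigma:=\sigma_B(C)$. All codes of $\sigma$ have the same number of neighbors within $\sigma$, hence none has a neighbor outside. The neighbor graph is connected: if $D\ne D'$ and $F\ge D\cap D'$ is maximal in $D$, then $D'_F$ is a neighbor of $D$ that is closer to $D'$. Therefore $\cF=\sigma$.

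Assume (d). The orthogonal projection onto $\cY_0(\cF)$ has no zero entry and is a polynomial of degree at most $r$ in $\Theta$. So all distances are at most $r$. Let $\sigma$ be a cell of rank $r$ with core $E$. For $D\in\cF$ choose $C\in\sigma$ opposite to $D_E$. Then $r\ge d(D,C)=d(D,D_E)+r$, so $D\in\sigma$. This proves (a).

If $V$ is semisimple, then $\cF$ is a cell. For $N\ge 2e-1$ the converse follows from Lemma \ref{long}.
\end{proof}

\subsection{A commutative Hecke algebra for chain rings.}

Let $\gen(X):=\ell(X/\rad X)$ be the minimal number of generators of $X$. Define
$$K_j(z)(C):=\sum_{\gen(C/(C\cap D))=j}z^{d(C,D)-j}\,D ,$$
and let $\Delta$ be the diagonal matrix that records the number of neighbors of each code. Then $T(z)=\sum_jz^jK_j(z)$. Over a field $K_j(z)=T_j$ and $\Delta$ is a scalar.

Over a finite chain ring every finite module is a direct sum of uniserial modules, and a uniserial module is determined by its length (see \cite{HL}). Hence $X^*\cong X$ for all $X$, and the $K_j(z)$ are symmetric.

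\begin{theorem}\label{tchain}
Let $R$ be a finite chain ring. For each $z\in\C$ the operators $T-z\Delta$ and $K_j(z)$, $j\ge0$, commute pairwise. For $z=q^{-m}$ they are self-adjoint and preserve $\cV_m$ and $\cW_m$. So they act on the space $\cwe_m(\cV)\cong\cW_m$, which has a basis of simultaneous eigenvectors.
\end{theorem}

\begin{proof}
The assertions for $z=q^{-m}$ follow from commutativity, since $\cV_m$ is the kernel of $T(q^{-m})$ on $\cV$. Commutativity is a polynomial identity in $z$, so we may assume that $z\ne0$ is small. Take $G=T(z)$, write $K_j:=K_j(z)$ and put
$$L_k:=\sum_{\sigma\text{ of rank }k}O_\sigma G_\sigma^{-1}.$$
This is symmetric by Proposition \ref{inv}(b). The terms of \eqref{moeb} with $\ell(C/E)=k$ give
\begin{equation}\label{LG}
(L_kG)(C,D)=(-1)^kq^{\binom k2}\binom{\gen(C/(C\cap D))}{k}_q\,z^{d(C,D)} .
\end{equation}
So the $L_kG$ span the same space as the $K_j$. On a cell of rank one, $O_\sigma=-zT_\sigma$, $G_\sigma=1+zT_\sigma$ and $T_\sigma^2=(a-1)T_\sigma+a$. This gives
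\begin{equation}\label{L1}
(1-z)(1+az)\,L_1=-z\,(T-z\Delta).
\end{equation}
It now suffices to show that every $L_kK_j$ is symmetric. Indeed $L_k$ then commutes with all $K_j$, hence with $G$ and all $L_iG$, hence with all $L_i$.

Fix $C,D\in\cF$ and put $A:=C\cap D$. The entry $(C,D)$ of $L_kK_j$ is the sum, over the cells $\sigma\ni C$ of rank $k$, of
$$t_\sigma(C,D):=(O_\sigma G_\sigma^{-1}h)(C),\qquad\text{where }h(B):=K_j(B,D)\text{ for }B\in\sigma .$$
Sort these cells according to the submodule $F:=E_\sigma\cap D$ of $A$. Call $F\le A$ \emph{split} if $A/F$ meets both $\rad(C/F)$ and $\rad(D/F)$ trivially. This notion is symmetric in $C$ and $D$. We distinguish two cases.

\smallskip
(i) \emph{$F$ is not split.} We show that $t_\sigma(C,D)=0$. Put $E:=E_\sigma$. Since $F+\rad C\le E$ and $A\cap E=F$, the module $A/F$ meets $\rad(C/F)$ trivially. So $U:=A\cap(F+\rad D)$ is larger than $F$, and $U\not\le E$. Let $\tau:=\cF_{E+U}$, a cell with $C\in\tau\subseteq\sigma$. For $B\in\sigma$, Lemma \ref{gate} gives $B_U=B_{E+U}$ and
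$$B_U\cap D=(B\cap D)+U,\qquad d(B,D)=d(B,B_U)+d(B_U,D).$$
As $F\le B\cap D$ and $U\le F+\rad D$, the modules $D/(B\cap D)$ and $D/(B_U\cap D)$ need the same number of generators. Hence $h(B)=z^{d(B,B_U)}h(B_U)$, that is, $h=P_\tau^{\,t}(h|_\tau)$ on $\sigma$. By \eqref{GP}, $G_\sigma^{-1}h=G_\tau^{-1}(h|_\tau)$ is supported on $\tau$. No code of $\tau$ is opposite to $C$ in $\sigma$, so $t_\sigma(C,D)=0$.

\smallskip
(ii) \emph{$F$ is split.} All codes involved contain $F$. So we may pass to $F^\perp/F$ and assume $F=0$. Then $A$ embeds into the semisimple module $C/\rad C$, so $C=A\oplus X$ for some $X$. Likewise $D=A\oplus Y$. The modules $X$ and $Y$ are paired perfectly, and $Y\cong X^*\cong X$. By Remark \ref{hyp} some isometry of $X\oplus Y$ interchanges them. Extend it by the identity on the orthogonal complement of $X\oplus Y$, which contains $A$. The resulting isometry $\theta$ interchanges $C$ and $D$. It maps the cells $\sigma\ni C$ of rank $k$ with $E_\sigma\cap D=0$ bijectively onto the cells $\sigma'\ni D$ of rank $k$ with $E_{\sigma'}\cap C=0$, and $t_\sigma(C,D)=t_{\theta\sigma}(D,C)$.

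\smallskip
So every $F$ contributes equally to the entries $(C,D)$ and $(D,C)$.
\end{proof}

\begin{remark}
The hypothesis on $R$ is needed. Let $V=R$ be local but not a chain ring, and let $N\ge2e-1$. Then $X=R/(\rad R)^2$ is cyclic and $X^*$ is not. Formulas \eqref{LG} and \eqref{L1} hold over every local ring. Together with Lemma \ref{long} they show that $(T-z\Delta)T(z)$ is not symmetric for $z\ne0,1,-1/a$. So its two symmetric factors do not commute on $\C[\cF]$.
\end{remark}

\section{Classical Types.}

Over a local ring the eigenvalues in Theorem \ref{tmain} depend on the Type only through $q$ and $a$, and $a$ is easy to find. Let $V=R$ be a commutative local Frobenius ring with the Euclidean or a Hermitian inner product $x\cdot y$. Then $b(x,y)=\psi(x\cdot y)$, where $\psi:R\to\Q/\Z$ is an additive map whose kernel contains no non-zero ideal.

For a cell of rank one with core $E$, the $\F_q$-space $E^\perp/E$ has a basis $x,y$ of isotropic vectors, and $u:=x\cdot y$ generates the socle of $R$. The number $a$ counts the $\lambda\in\F_q$ for which $\lambda x+y$ spans an isotropic line. In the Euclidean case the condition is $2\lambda=0$. In the Hermitian case it is $\lambda u+\overline{\lambda u}=0$. For Type II codes over $\Z/2^k\Z$, where $\varphi(x)=2^{-k-1}\sum x_i^2$, it is $\lambda=0$. This gives the following table.
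$$
\begin{array}{|l|c|}
\hline
\text{Type} & a\\
\hline\hline
\text{Euclidean, $q$ odd} & 1\\
\hline
\text{Euclidean, $q$ even} & q\\
\hline
\text{Hermitian, involution non-trivial on $\F_q$} & \sqrt q\\
\hline
\text{Type II over $\Z/2^k\Z$} & 1\\
\hline
\end{array}
$$
Requiring the codes to contain the all-ones vector $\mathbf 1$ adds the additive map $\varphi=b(\mathbf 1,\cdot)$, which does not change $a$. For fields, with $r=N/2$, or $r=N/2-1$ when all codes contain $\mathbf 1$, the resulting $\nu_m$ agree with the table in \cite{Nebe}.

\subsection{An explicit example.}

There are $11$ self-dual codes of length $5$ over $\Z/4\Z$. One is $C_0=2(\Z/4\Z)^5$. The others are five permutations of each of
$$C_\pm=\langle(\pm1,1,1,1,0)\rangle+\{2x : x_1+x_2+x_3+x_4\text{ even}\}.$$
Here $q=a=2$ and $r=1$. The cells of rank one are five triangles that meet in $C_0$. One finds
\begin{align*}
T(z)[C_0]&=[C_0]+5z[C_+]+5z[C_-],\\
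T(z)[C_\pm]&=z[C_0]+(1+4z^2)[C_\pm]+(z+4z^2)[C_\mp].
\end{align*}
The eigenvalues of $T$ on $\cV$ are $-1$ and $(1\pm\sqrt{41})/2$, and neither $\cY_0$ nor $\cY_1$ is $T$-invariant. On the other hand
$$\det\bigl(T(z)\mid\cV\bigr)=(1-z)^2(1+2z),$$
in accordance with Theorem \ref{tdet}. The space $\cY_1$ has dimension $2$, and Theorem \ref{tmain} identifies it with the eigenspace of a single triangle for $\nu_1=-1$.

\begin{thebibliography}{99}

\bibitem{BLP} R. B. Bapat, A. K. Lal, S. Pati, A $q$-analogue of the distance matrix of a tree. Linear Algebra Appl. 416 (2006), 799--814.

\bibitem{BCN} A. E. Brouwer, A. M. Cohen, A. Neumaier, {\em Distance-regular graphs.} Springer, 1989.

\bibitem{CCHO} J. Chalopin, V. Chepoi, H. Hirai, D. Osajda, Weakly modular graphs and nonpositive curvature. Mem. Amer. Math. Soc. 268 (2020); arXiv:1409.3892.

\bibitem{DEZ} J. F. van Diejen, E. Emsiz, I. N. Zurri\'an, Completeness of the Bethe Ansatz for an open $q$-boson system with integrable boundary interactions. arXiv:1611.05922.

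\bibitem{FHLN} A. Feaver, A. Haensch, J. Liu, G. Nebe, Kneser-Hecke-operators for codes over finite chain rings. In: {\em Directions in number theory}, Springer, 2016, 245--270.

\bibitem{HL} T. Honold, I. Landjev, Linear codes over finite chain rings. Electron. J. Combin. 7 (2000), R11.

\bibitem{Knop} F. Knop, Tensor envelopes of regular categories. Adv. Math. 214 (2007), 571--617.

\bibitem{Nebe} G. Nebe, Kneser-Hecke-operators in coding theory. Abh. Math. Sem. Univ. Hamburg 76 (2006), 79--90; arXiv:math/0509474.

\bibitem{NRS} G. Nebe, E. M. Rains, N. J. A. Sloane, {\em Self-dual codes and invariant theory.} Springer, 2006.

\bibitem{NV} G. Nebe, B. Venkov, On Siegel modular forms of weight 12. J. reine angew. Math. 531 (2001), 49--60.

\bibitem{Stanton} D. Stanton, Some $q$-Krawtchouk polynomials on Chevalley groups. Amer. J. Math. 102 (1980), 625--662.

\bibitem{Tam} T. Tamagawa, On the $\zeta$-functions of a division algebra. Ann. of Math. 77 (1963), 387--405.

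\bibitem{Wilf} H. S. Wilf, Hadamard determinants, M\"obius functions, and the chromatic number of a graph. Bull. Amer. Math. Soc. 74 (1968), 960--964.

\end{thebibliography}

\end{document}
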